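\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\eps}{\varepsilon}
\title{A shorter proof of the uniform additive bound\\ for rainbow girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aharoni conjectured that a simple graph with $n$ vertices and $n$ color classes of at least $r$
edges each has a cycle of length at most $\lceil n/r\rceil$ on which no color is repeated. Hao,
Lei, Liu and Xu recently proved this with $n/r+5000$ in place of $\lceil n/r\rceil$. We give a
shorter proof of their theorem. By passing to a small subgraph before deleting vertices, we reduce
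the deletion step to Tur\'an's theorem. The proof uses no edge weights and no separate arguments
for small values of $r\ge2$.
\end{abstract}

\section{Introduction}

We call a digraph \emph{simple} if it has neither loops nor repeated arcs. The following conjecture
from 1978 predicts how short a cycle is forced by large out-degrees.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{conj:CH}
If all out-degrees in a simple digraph on $n$ vertices are at least $r\ge1$, then some directed
cycle has length at most $\lceil n/r\rceil$.
\end{conjecture}

The conjecture is known up to an additive constant. The first such result is due to Chv\'atal and
Szemer\'edi~\cite{CS}. Their constant $2500$ was lowered by Nishimura~\cite{Nishimura} and then by
Shen, whose version we shall use.

\begin{theorem}[Shen~\cite{Shen}]\label{thm:shen}
Under the hypothesis of Conjecture~\ref{conj:CH}, some directed cycle has length at most $n/r+73$.
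\end{theorem}

Now let $G$ be a finite simple graph with a color on each edge; the coloring need not be proper.
A subgraph in which no color is repeated is \emph{rainbow}. The least length of a rainbow cycle,
taken to be infinite if there is none, is the \emph{rainbow girth} $\rg(G)$.

\begin{conjecture}[Aharoni~\cite{ADH}]\label{conj:A}
Suppose that $G$ has $n$ vertices and $n$ colors, and that each color appears on at least $r\ge1$
edges. Then $\rg(G)\le\lceil n/r\rceil$.
\end{conjecture}

This generalizes Conjecture~\ref{conj:CH}: if the arcs of an oriented graph are colored by their
tails, then its rainbow cycles are exactly its directed cycles. Conjecture~\ref{conj:A} was proved
for $r=2$ by DeVos et al.~\cite{DeVos}, and up to an absolute constant factor by Hompe and
Spirkl~\cite{HS}. Hompe and Huynh~\cite{HH} obtained the bound $n/r+O(r^5\log^2r)$ and raised the
possibility of an error term independent of $r$. This was recently confirmed.

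\begin{theorem}[Hao, Lei, Liu and Xu~\cite{HLLX}]\label{thm:main}
Under the hypothesis of Conjecture~\ref{conj:A}, we have $\rg(G)\le n/r+5000$.
\end{theorem}

We give a shorter proof of Theorem~\ref{thm:main}. As in~\cite{HH,HLLX}, we consider the $t$
vertices that are not centres of large monochromatic stars, and delete some of them to obtain a
rainbow graph with more edges than vertices. The difficulty is that the deletion damages the
stars, which may far outnumber these $t$ vertices. In~\cite{HLLX} all stars are repaired, by
different methods in different ranges of $r$ and $t$.

Two changes remove this work. First, we discard most of the stars \emph{before} deleting. Only
$2t$ of the remaining ones need protection, and Tur\'an's theorem provides it. Second, the stars
with exactly one deletable leaf enter two bounds on $\rg(G)$ with opposite signs, so they
disappear when the bounds are added. We can thus dispense with the deletion lemma
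\cite[Lemma~3.3]{HLLX}, and with the theorem of~\cite{DeVos} and the construction of~\cite{HH}
that are used there for small $r$. In place of the weighted cycle lemma \cite[Lemma~2.1]{HLLX} we
quote the ordinary Moore bound for irregular graphs~\cite{AHL}.

Several ingredients come from~\cite{HLLX}: the growth of balls, the random choice of roots, the
duplication of leaves, the four pairs attached to a color, and the argument for very large $r$.
We prove each in the form needed. The only results assumed are Theorem~\ref{thm:shen}, the Moore
bound and Tur\'an's theorem.

The case $r=1$ is immediate, as a graph with $n$ vertices and $n$ edges has a cycle. From now on
let $r\ge2$, discard edges until each color appears exactly $r$ times, and write $x=n/r$. Counting
edges gives $r\le(n-1)/2$, so $x>2$. Logarithms are natural. Section~\ref{sec:closed} contains the
tools on uncolored graphs and digraphs, and Section~\ref{sec:main} applies them to $G$.

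\section{Short cycles and small closed sets}\label{sec:closed}

Alon, Hoory and Linial~\cite{AHL} proved that a simple graph with $m$ vertices, girth $g$ and
average degree $\beta+1\ge2$ satisfies
\begin{equation}\label{eq:moore}
 m\ge2\sum_{i=0}^{k-1}\beta^i\quad\text{if }g=2k,\qquad
 m\ge1+(\beta+1)\sum_{i=0}^{k-1}\beta^i\quad\text{if }g=2k+1.
\end{equation}
We restate this in terms of the number of surplus edges. For $q\ge1$ let $h(q)=q/\log(q+1)$. This
function is increasing, with $h(1)>1.4$ and $h(1000)>140$.

\begin{lemma}\label{lem:moore}
If a simple graph has $m$ vertices, $m+q$ edges and girth $g$, where $q\ge1$, then
\[
   (1+2q/m)^{g/2}\le q+1\qquad\text{and}\qquad h(q)\,g\le m+q .
\]
\end{lemma}

\begin{proof}
Here $\beta=1+2q/m$. Multiplying~\eqref{eq:moore} by $(\beta-1)/2=q/m$ gives $q+1\ge\beta^k$ in the
even case and $q+1\ge\frac12(\beta+1)\beta^k\ge\beta^{k+1/2}$ in the odd case. For the second
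inequality, take logarithms and use $\log(1+y)\ge2y/(2+y)$ with $y=2q/m$.
\end{proof}

For the rest of this section, $d\ge1$ and $J\ge5000$ are integers, and $D$ is a simple digraph
with no directed cycle of length at most $J$. We assume that each vertex of $D$ is either a
\emph{sink}, of out-degree zero, or has out-degree at least $d$. Let $B_j(u)$ consist of the
vertices whose directed distance from $u$ is one of $1,\dots,j$. Note that $u\notin B_j(u)$.
The next lemma and its proof are taken from the proof of \cite[Lemma~2.2]{HLLX}.

\begin{lemma}\label{lem:ball}
If $1\le j\le J$ and $\{u\}\cup B_j(u)$ contains no sink, then $|B_j(u)|\ge0.97dj$.
\end{lemma}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $u$, and let $k=\lfloor J/j\rfloor$, so that
$J/2<kj\le J$. Place $k$ disjoint copies of $D[B_j(u)]$ in a cyclic order, and add all missing
arcs from $L_j$ in each copy to $L_1$ in the next. No loop arises, since $kj>1$. A vertex of $L_i$
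with $i<j$ has no arc to $u$ in $D$, so it keeps all its out-neighbours. As $|L_1|\ge d$, all
out-degrees in the new digraph are at least $d$.

A directed cycle inside one copy of $D[B_j(u)]$ is longer than $J\ge kj$. Any other directed cycle
contains at least $k$ added arcs, and after each of them it needs at least $j-1$ old arcs to climb
from $L_1$ to $L_j$. Hence Theorem~\ref{thm:shen} yields $kj\le k|B_j(u)|/d+73$, and so
$|B_j(u)|\ge dj(1-146/J)\ge0.97dj$.
\end{proof}

Call a set $W\subseteq V(D)$ \emph{closed} if each of its vertices is a sink of $D$ or has an
out-neighbour in $W$. We show that any given vertices lie in a small closed set. The random choice
below is that of \cite[Lemma~2.2]{HLLX}. The bound on the number of sinks is what will make the
deletion easy.

\begin{lemma}\label{lem:closed}
Suppose that $D$ has $m\le e^{J/20}$ non-sinks, and let $\eps\ge1/10$. Every set $T\subseteq V(D)$
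lies in a closed set $W$ that contains at most $|T|$ sinks and satisfies
\[
    |W|\le\frac{(1+\eps)m}{0.97d}+\Bigl(2+\frac1\eps\Bigr)|T|+1 .
\]
\end{lemma}

\begin{proof}
Put each non-sink into a random set $S$, independently, with probability
$p=1-e^{-\eps/(0.97d)}\le\eps/(0.97d)$. For a non-sink $u$, let $\lambda(u)$ be the least $j$ for
which $B_j(u)$ contains a sink or a vertex of $S$, with $\lambda(u)=\infty$ if there is no such
$j$. This variable is independent of the event $u\in S$. By Lemma~\ref{lem:ball},
$\Pr(\lambda(u)>j)\le e^{-\eps j}$ for $0\le j\le J$. Therefore
\[
   \mathbb E\min\{\lambda(u),J\}\le\sum_{j\ge0}e^{-\eps j}\le1+\frac1\eps .
\]

If $\lambda(u)>J$ for some non-sink $u$, let $X$ be the set of all non-sinks. Otherwise, from each
non-sink $u\in S\cup T$ take a directed path of length $\lambda(u)$ to a sink or a vertex of $S$,
and put all vertices of this path except the last into $X$. In both cases $X$ contains the
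non-sinks of $S\cup T$, and each vertex of $X$ has an out-neighbour that is a sink or lies in $X$.
The first case has probability at most $me^{-\eps J}$, so
\[
   \mathbb E|X|\le m^2e^{-\eps J}+(pm+|T|)\Bigl(1+\frac1\eps\Bigr)
   \le1+\frac{(1+\eps)m}{0.97d}+\Bigl(1+\frac1\eps\Bigr)|T| .
\]

Fix an outcome with $|X|\le\mathbb E|X|$. Give each vertex of $X$ one such out-neighbour as its
successor, and let $W$ consist of $T$ and all vertices reached from $T$ by following successors.
This set is closed, and its non-sinks lie in $X$. Each vertex of $T$ leads to at most one sink.
Thus $W$ has at most $|T|$ sinks, and $|W|\le|X|+|T|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We use a single system of stars throughout, with the threshold of \cite[Lemma~3.2]{HLLX}. Let
\[
   J=\lfloor x\rfloor+5000,\qquad a=\Bigl\lfloor\frac r{x+2}\Bigr\rfloor,\qquad d=r-a .
\]
Then $d>3r/4$, so $d\ge2$ and $2d-1>r$. Also
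\begin{equation}\label{eq:ratios}
    n/d\le x+1,\qquad n/(d-a)\le x+2 .
\end{equation}

A vertex is a \emph{centre} if it is incident with at least $d$ edges of the same color. At each
centre fix a monochromatic star with exactly $d$ edges, whose other ends are the \emph{leaves} of
that centre. Two of these stars share at most one edge, so their colors differ because $2d-1>r$.
Direct each star from its centre to its leaves. The directed cycles of the resulting
\emph{star digraph} are rainbow cycles of $G$.

Write $U$ for the set of centres and $N$ for the set of all other vertices. Put $t=|N|$ and
$q=\lceil t/9\rceil$. There are exactly $t$ colors not used by the stars, and we call their classes
\emph{spare}. By the definition of $N$,
\begin{equation}\label{eq:avoid}
   \text{each vertex of $N$ is avoided by at least $a+1$ edges of each color.}
\end{equation}

We shall protect colors from deletion by forbidding pairs of vertices. By Tur\'an's theorem, a
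graph with $t$ vertices and at most $4t$ edges has an independent set of size at least $t/9$. Thus
\begin{equation}\label{eq:turan}
   \text{given at most $4t$ pairs in $N$, some $q$-element set $Z\subseteq N$ contains none of them.}
\end{equation}
The pairs come from the following refinement of \cite[Lemma~3.1]{HLLX}, which goes back to
\cite[Claim~4.1]{HH}.

\begin{lemma}\label{lem:pairs}
Let $F$ be a nonempty set of edges such that each vertex of $N$ is avoided by an edge of $F$.
There are a set $T_F\subseteq U$ with $|T_F|\le2$ and at most $4-|T_F|$ pairs in $N$ with the
following property. If $Z\subseteq N$ contains none of the pairs, then some edge of $F$ has both
ends in $T_F\cup(N\setminus Z)$.
\end{lemma}

\begin{proof}
Take $e\in F$ with as few ends in $N$ as possible, say $i$. For each such end $v$, pick
$e_v\in F$ avoiding $v$, and pair $v$ with each end of $e_v$ in $N$. A subset of $N$ that meets
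$e$ and all the $e_v$ contains one of these at most $2i$ pairs. Let $T_F$ be the set of ends in
$U$ of $e$ and the $e_v$. By the choice of $e$, we have $|T_F|\le2$ if $i\le1$, and
$T_F=\emptyset$ if $i=2$.
\end{proof}

We first dispose of the case in which $n$ is exponentially large in $J$, following the argument
of \cite[Lemma~3.2]{HLLX}.

\begin{lemma}\label{lem:large}
If $t>a$ and $\log n>J/70$, then $\rg(G)\le200$.
\end{lemma}

\begin{proof}
Let $L=\log n$. Then $L>71$ and $x+2<70L$, so $t\ge a+1>n/(70L)^2$. Consider the set of leaves of
each centre and, for each spare class $F$ and each $v\in N$, the set of ends of the edges of $F$
that avoid $v$. There are at most $n-t+t^2\le n^2$ such sets. By~\eqref{eq:avoid} and $d>a$, each
has at least $\sqrt{a+1}>\sqrt n/(70L)$ vertices. A sample of $\lceil140\sqrt nL^2\rceil$
independent uniformly random vertices misses any one of them with probability less than
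$e^{-2L}=n^{-2}$. Hence some set $S$ of size $s\le141\sqrt nL^2$ meets them all. Since
$0.48L-4\log L>16$ for $L\ge71$, we have
\begin{equation}\label{eq:dense}
   \frac qs>\frac{\sqrt n}{9\cdot70^2\cdot141\,L^4}>\frac{e^{L/2-16}}{L^4}>n^{1/50}.
\end{equation}

For each spare class, Lemma~\ref{lem:pairs} applies to the set of its edges that meet $S$. Choose
$Z$ by~\eqref{eq:turan} for the resulting pairs. From each spare class select an edge that meets
$S$ and avoids $Z$, and from each star select an edge whose leaf lies in $S$. These $n$ edges form
a rainbow graph. All of them meet $S$, and their ends outside $S$ lie outside $Z$, so there are at
most $n-q$ such ends. Contracting one selected edge at each of these ends leaves a multigraph $H$
on $S$ with $b$ edges, where $q\le b\le n$.

Each edge of $H$ had at most one end moved, along one contracted edge. So a cycle of length $k$ in
$H$ expands to a rainbow cycle of length at most $2k$ in $G$. If $H$ is not simple, we can take
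$k\le2$. Otherwise its girth $g$ satisfies $(2b/s-1)^{g/2}\le b-s+1\le n$ by
Lemma~\ref{lem:moore}, and~\eqref{eq:dense} gives $g\le100$.
\end{proof}

We now come to the main step. Let $A$ be the set of centres with exactly one leaf in $N$. These
centres help us if we keep all of $N$, and hinder us if we delete part of it.

\begin{lemma}\label{lem:two}
Suppose that $t\ge1$, $\log n\le J/70$ and $\rg(G)>J$. For every $\eps\ge1/10$,
\begin{align}
   \rg(G)&\le\frac{(1+\eps)(n-|A|)}{0.97d}+\Bigl(6+\frac2\eps\Bigr)t,\label{eq:keep}\\
   h(q)\rg(G)&\le\frac{(1+\eps)(n+|A|)}{0.97d}+\Bigl(6+\frac2\eps\Bigr)t.\label{eq:delete}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:avoid}, Lemma~\ref{lem:pairs} applies to every spare class $F$. Let $T$ be the union
of the sets $T_F$. Then $|T|\le2t$, and the lemma supplies at most $4t-|T|$ pairs in total. Since
$\rg(G)>J$, the star digraph has no directed cycle of length at most $J$. We apply
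Lemma~\ref{lem:closed} to two digraphs derived from it, each with at most $2n\le e^{J/20}$
vertices.

For~\eqref{eq:keep}, restrict the star digraph to $U$ and remove the arcs leaving every centre that
has a leaf in $N$. At most $n-|A|$ non-sinks remain, each of out-degree $d$.
Lemma~\ref{lem:closed} gives a closed set $W\supseteq T$ for which $|W|+t$ is at most the right
side of~\eqref{eq:keep}. Every centre in $W$ has a leaf in $W\cup N$, and every spare class has an
edge inside $T\cup N$. Thus the $|W|+t$ vertices of $W\cup N$ span edges of $|W|+t$ different
colors, and hence span a rainbow cycle. This proves~\eqref{eq:keep}.

For~\eqref{eq:delete}, restrict the star digraph to $U$ and remove the arcs leaving every centre
that has at least two leaves in $N$. Each non-sink has out-degree $d$, except for the vertices of
$A$, which have out-degree $d-1\ge1$. For each vertex of $A$, create one extra copy of one of its
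out-neighbours. Regard each vertex as a copy of itself, and draw an arc between two copies
whenever there is one between their originals. The new digraph has at most $n+|A|$ vertices, and
all its non-sinks have out-degree at least $d$. It has no directed cycle of length at most $J$,
since such a cycle would project to a closed directed walk in the star digraph. Apply
Lemma~\ref{lem:closed} to $T$ in this digraph, and replace each copy by its original. We obtain a
set $W$ with $T\subseteq W\subseteq U$ for which $|W|+t$ is at most the right side
of~\eqref{eq:delete}. All but at most $|T|$ of the centres in $W$ have a leaf in $W$, and each
exception has at least two leaves in $N$.

For each exception, add two of its leaves in $N$ as a further pair. There are now at most $4t$
pairs, so we may choose $Z$ by~\eqref{eq:turan}. The set $W\cup(N\setminus Z)$ spans an edge of
every spare class and of every star centred in $W$. It therefore carries a rainbow graph with
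$|W|+t$ edges and $|W|+t-q$ vertices. Lemma~\ref{lem:moore} gives $h(q)\rg(G)\le|W|+t$, which
proves~\eqref{eq:delete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume for a contradiction that $\rg(G)>J$. If $t\le a$, then the star digraph restricted to $U$
is nonempty and has minimum out-degree at least $d-a$, so Theorem~\ref{thm:shen}
and~\eqref{eq:ratios} give $\rg(G)\le x+75$. Hence $t>a$, and $\log n\le J/70$ by
Lemma~\ref{lem:large}. We may therefore use Lemma~\ref{lem:two}, together with $n/d\le x+1$ and
$t\le9q$.

If $q<1000$, add~\eqref{eq:keep} and~\eqref{eq:delete} with $\eps=1/10$. The terms in $|A|$
cancel, leaving
\[
    (1+h(q))\rg(G)\le2.3(x+1)+468q .
\]
As $1+h(q)>2.4$, it follows that $\rg(G)\le x+1+468\log(q+1)<x+3300<J$.

If $q\ge1000$, use~\eqref{eq:delete} alone with $\eps=2$. Since $|A|\le n$, $h(q)>140$ and
$q+1\le n$, we get
\[
    \rg(G)\le\frac{6.2(x+1)+63q}{h(q)}\le0.05(x+1)+63\log n\le0.95J .
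\]
Both cases contradict our assumption, so $\rg(G)\le J\le n/r+5000$.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{99}
\bibitem{ADH} R.~Aharoni, M.~DeVos and R.~Holzman, Rainbow triangles and the Caccetta--H\"aggkvist
conjecture, \emph{J. Graph Theory} 92 (2019), 347--360.

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial, The Moore bound for irregular graphs,
\emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{CH} L.~Caccetta and R.~H\"aggkvist, On minimal digraphs with given girth,
\emph{Congr. Numer.} 21 (1978), 181--187.

\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi, Short cycles in directed graphs,
\emph{J. Combin. Theory Ser. B} 35 (1983), 323--327.

\bibitem{DeVos} M.~DeVos, M.~Drescher, D.~Funk, S.~Gonz\'alez Hermosillo de la Maza, K.~Guo,
T.~Huynh, B.~Mohar and A.~Montejano, Short rainbow cycles in graphs and matroids,
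\emph{J. Graph Theory} 96 (2021), 192--202.

\bibitem{HLLX} Y.~Hao, H.~Lei, J.~Liu and Z.~Xu, A uniform additive bound for rainbow girth in
Aharoni's conjecture, arXiv:2611.39670 (2026).

\bibitem{HH} P.~Hompe and T.~Huynh, Aharoni's rainbow cycle conjecture holds up to an additive
constant, arXiv:2212.05697.

\bibitem{HS} P.~Hompe and S.~Spirkl, Further approximations for Aharoni's rainbow generalization of
the Caccetta--H\"aggkvist conjecture, \emph{Electron. J. Combin.} 29 (2022); arXiv:2105.03373.

\bibitem{Nishimura} T.~Nishimura, Short cycles in digraphs, \emph{Discrete Math.} 72 (1988),
295--298.

\bibitem{Shen} J.~Shen, On the Caccetta--H\"aggkvist conjecture, \emph{Graphs Combin.} 18 (2002),
645--654.
\end{thebibliography}
\end{document}
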